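\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\title{The Size of Networks with Bad Equilibria under Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cost-sharing protocols for {\em multicast games} whose designer knows the graph but not the set of players. Christodoulou and Sgouritsa proved that on some graphs every such {\em universal} protocol, taken from the generalized weighted Shapley family, has Price of Anarchy (PoA) $\Omega(\log k)$ for $k$ players. The size of their graphs is an iterated hypergraph Ramsey number.

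We show that {\em quasi-polynomial} size is both sufficient and necessary. First, we prove the same lower bound on graphs with $2^{(\log k)^{2+o(1)}}$ vertices. Second, we rule out polynomial size: {\em every} $n$-vertex graph has an ordered protocol with PoA $O(\log^{29/30}n)$, so $2^{\Omega(\log^{30/29}k)}$ vertices are needed.

In terms of $n$ we prove a lower bound of $\Omega(\sqrt{\log n})$, and a lower bound of $\Omega(\sqrt{\log n/\log\log n})$ for {\em planar} graphs. In particular, the constant PoA known for outerplanar graphs does not extend to planar graphs.
\end{abstract}

\section{Introduction}

\paragraph{Network Cost-Sharing Games.}
In a multicast game~\cite{ADK}, $k$ players sit at vertices of an undirected graph with edge costs, and each of them picks a path to a common root. A {\em cost-sharing protocol} divides the cost of each edge among its users, and each player tries to pay as little as possible. The protocol is judged by its Price of Anarchy (PoA), the worst ratio between the cost of a Nash equilibrium and the cost of a minimum Steiner tree.

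\paragraph{Cost-Sharing Design under Uncertainty.}
Chen, Roughgarden and Valiant~\cite{CRV} showed that a designer who knows both the graph and the players can achieve constant PoA, while the best PoA for a designer who knows neither is $\Theta(\log k)$. Christodoulou and Sgouritsa~\cite{CS} introduced {\em universal} protocols, which depend on the graph but must work for every set of players. They obtained constant PoA on outerplanar graphs, and asked which other metrics allow it. Their main theorem states that on some graphs every universal protocol has PoA $\Omega(\log k)$.

This bound is tight in $k$, but its proof iterates the hypergraph Ramsey theorem $\Theta(\log k)$ times. It therefore says almost nothing about how the PoA grows with the number $n$ of vertices. The natural strengthening would be a construction of size polynomial in $k$, that is, a lower bound of $\Omega(\log n)$. The following example suggests that small constructions may exist.

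\begin{example}{\bf (Short detours).}
Order the points of $\Z^D$, with the $\ell_\infty$ metric, by the sum of their coordinates, and charge each edge to its first user. Along an axis-parallel line this order is monotone, so players on the line connect cheaply. Now take a point $y$ of the line and put a player at $y-(2a,\dots,2a)$. If $D>L$, she precedes every point within distance $a$ of the stretch of line that extends $La$ to both sides of $y$. She adds only $2a$ to the optimum, but she cannot rely on any player in that stretch. Repeating this at $L$ scales gives PoA $\Omega(L)$.
\end{example}

\paragraph{Results.}
Our first result (Theorem~\ref{thm:main}) is that the $\Omega(\log k)$ lower bound holds on a graph with
\[
\log n\le \log^2k\cdot 2^{O(\log^*k)} .
\]
We then show that the polynomial-size strengthening is false. Every graph has a deterministic ordered protocol with PoA $O(\log^{29/30}n)$ (Theorem~\ref{thm:upper}). To our knowledge, this is the first $o(\log n)$ guarantee for general graphs. Together, the two results show that the smallest graphs forcing PoA $\Omega(\log k)$ have quasi-polynomial size.

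We also prove a lower bound of $\Omega(\sqrt{\log n})$ for general graphs and of $\Omega(\sqrt{\log n/\log\log n})$ for planar graphs (Theorem~\ref{thm:planar}). The latter settles the planar case of the question in~\cite{CS}. By the grid minor theorem~\cite{RS}, it follows that a minor-closed family can admit constant PoA for all edge costs only if its treewidth is bounded.

Like the lower bound of~\cite{CS}, ours apply to generalized weighted Shapley protocols. They do not cover protocols that use unrelated sharing rules on different edges. We also do not determine the exact exponents, and we have not optimized the constant $29/30$.

\smallskip
\noindent{\bf Open Question:} Which power of $\log n$, between $1/2$ and $29/30$, describes the best PoA on $n$-vertex graphs? Does bounded treewidth suffice for constant PoA?

\paragraph{Techniques.}
In Section~\ref{sec:ordered} we show that the example works against {\em every} order, once the dimension is slightly larger than $L$. We first replace the order by a coloring that has few colors in each ball. The recursion that does this is in the spirit of deterministic coin tossing~\cite{CV} and of private algorithms for the interior point problem~\cite{BNS,BNSV}. A volume argument then shows that a typical line stays close to a single color. In Section~\ref{sec:all} we pass to all protocols through the distinction between Shapley-like and ordered-like players, which is due to~\cite{CRV,CS}.

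For planar graphs (Section~\ref{sec:planar}) the players lie on a randomly placed curve that bends slightly at every scale. As in the online lower bound of Alon and Azar~\cite{AA}, we separate the scales so that the paths of earlier players are of little use to later ones.

The upper bound (Section~\ref{sec:upper}) embeds the graph in Euclidean space as Bourgain does~\cite{Bou}, with a volume-dependent analysis as in~\cite{KLMN}. We order the points by their distances to randomly shifted centers, an idea borrowed from~\cite{MPX}. A short curve is nearly straight at most scales (compare~\cite{Jon,Pis}), and a nearly straight curve cannot follow a sphere for long.

\paragraph{Related Work.}
The $O(\log k)$ upper bound comes from the greedy algorithm for online Steiner tree~\cite{IW}. Later work on graph-aware protocols considers other cost functions~\cite{CGLS} or gives the designer predictions of the terminals~\cite{GKST}. For equal sharing, the cost of the {\em best} equilibrium was recently shown to be within $O(\log\log k)$ of the optimum~\cite{RGR}.

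A close relative of our problem is the universal TSP. Lines with short detours were used for lower bounds in the plane by Bertsimas and Grigni~\cite{BG} and by Hajiaghayi, Kleinberg and Leighton~\cite{HKL}. Kravaris~\cite{Kra} improved the bound to $\Omega(\sqrt{\log k/\log\log k})$, using a chain of points that winds around a circle; our argument with regular polygons is similar in spirit. Lower bounds for tours do not transfer to our game, because a player may connect to {\em any} earlier player. Indeed, the universal TSP has an $\Omega(\log n)$ lower bound on general graphs~\cite{GKSS,BCK}, in contrast to Theorem~\ref{thm:upper}.

\section{Model and definitions}

\paragraph{Universal Cost-Sharing Protocols.}
Let $G$ be a connected graph with root $t$ and costs $c_e\ge0$. Every vertex other than $t$ is a potential player. The players in the active set $S$, also called {\em terminals}, choose simple paths to $t$. If $R$ is the set of users of $e$, then $i\in R$ pays $\xi(i,R)c_e$, where the fractions $\xi(i,R)$ are nonnegative and sum to one. A universal protocol may depend on $G$ but not on $S$. As in~\cite{CRV,CS}, it must guarantee a pure Nash equilibrium (NE) for every $S$. Its PoA is the maximum, over all $S$ and all NE, of the cost of the NE divided by the cost $\OPT(S)$ of a minimum Steiner tree for $S\cup\{t\}$.

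\paragraph{Generalized Weighted Shapley Protocol (GWSP).}
A GWSP is given by an ordered partition of the players into classes and by weights $w_i>0$. An edge is paid for by its users from the earliest class present. We use only the following two properties.
\begin{enumerate}[label=(W\arabic*)]
\item Let $i,j\in R$. If $i$ is in an earlier class than $j$, then $\xi(j,R)=0$. If they are in the same class, then $\xi(j,R)\le w_j/w_i$.
\item Let $R$ consist of $K$ players of one class whose weights are within a factor $\alpha_K=(1+K^{-3})^{1/(2K)}$ of each other. Then $\xi(i,R)\le6/K$ for all $i\in R$.
\end{enumerate}
For the potential-based form of these protocols, the properties follow from Lemmas 4.11 and 4.10 of~\cite{CRV}; see also Section 4 of~\cite{CS}. They are immediate when the shares are proportional to the weights.

\paragraph{Ordered Protocols and Greedy Trees.}
An {\em ordered} protocol fixes an order $\pi$ of the players and charges each edge to its first user. It is a GWSP with singleton classes. A {\em greedy tree} for $S$ starts from $\{t\}$ and joins the terminals in the order $\pi$, each by a shortest path to the current tree. Let $\delta(v)$ be the distance from $v\in S$ to the nearest vertex among $t$ and the earlier terminals. Under an ordered protocol, $v$ pays at most $\delta(v)$ in any NE, since she can go to that vertex and continue for free.

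\begin{definition}[Hard graphs]
A graph is {\em $(\gamma,k)$-hard} if for every order there is a nonempty set $S$ of at most $k$ terminals such that every greedy tree for $S$ costs at least $\gamma\,\OPT(S)$.
\end{definition}

\paragraph{Notation.}
We write $d$ for distances and $B(x,r)$ for closed balls. Logarithms are to base two, and $\log^*$ is the iterated logarithm. Other parameters are local to each section.

\section{Lower Bound for Ordered Protocols}\label{sec:ordered}

Let $X=\Z_N^D$ be the discrete torus with the $\ell_\infty$ metric and unit vectors $e_1,\dots,e_D$. We identify an order $\pi$ with a labeling of $X$ by $0,\dots,|X|-1$, and let $\mu(y,a)$ be the least label in $B(y,a)$.

\smallskip
\noindent{\bf Proof Overview:} We show that, for a typical point $y$ and a typical direction, the first point of $B(y,2a)$ is no later than any point of a long tube of radius $a$ around the line through $y$ (Lemma~\ref{lem:tube}). We then choose a random line and activate such points at $L$ scales.

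\subsection{Coloring with few colors in each ball}

Let $M_0=2$ and $M_h=2^{M_{h-1}}-1$. Fix a positive integer $r$. For a function $g:X\to\Z$, let $J_s(y)$ be the set of integers between the minimum and the maximum of $g$ on $B(y,sr)$, inclusive.

\begin{lemma}\label{lem:color}
For every $g:X\to\{0,\dots,M_h-1\}$ there is a function $\chi:X\to\Z$ such that $\chi(y)\in J_{2^h-1}(y)$ for all $y$, and $\chi$ takes at most $2\cdot6^h$ values on each ball of radius $r$.
\end{lemma}

\begin{proof}
We use induction on $h$. For $h=0$ take $\chi=g$. For $h>0$ let $R=2^{h-1}-1$ and
\[
\lambda(y)=\lfloor\log|J_{R+1}(y)|\rfloor\in\{0,\dots,M_{h-1}-1\}.
\]
Let $p$ be the function obtained by applying the induction hypothesis to $\lambda$. Then $\lambda(y_1)\le p(y)\le\lambda(y_2)$ for some $y_1,y_2\in B(y,Rr)$. Since $J_1(y)\subseteq J_{R+1}(y_i)\subseteq J_{2R+1}(y)$ for $i=1,2$, we get
\[
|J_1(y)|<2^{p(y)+1}\qquad\text{and}\qquad 2^{p(y)}\le|J_{2R+1}(y)|.
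\]
By the second inequality, $J_{2R+1}(y)=J_{2^h-1}(y)$ contains a multiple of $2^{p(y)}$ at distance less than $2^{p(y)}$ from $g(y)$. Let $\chi(y)$ be such a multiple.

If $y\in B(y_0,r)$, then $g(y),g(y_0)\in J_1(y)$. The first inequality now gives $|\chi(y)-g(y_0)|<3\cdot2^{p(y)}$. So each value of $p$ on $B(y_0,r)$ accounts for at most six values of $\chi$.
\end{proof}

\subsection{Typical lines}

\begin{lemma}\label{lem:line}
Let $\chi$ be a coloring of $X$ with at most $H$ colors in each ball of radius $r$, and let $T\ge1$ be an integer. Choose $y\in X$ and $i\in\{1,\dots,D\}$ uniformly and independently. With probability at least $1-3TH/D$, every point $y+se_i$ with $|s|\le Tr$ is within distance $r$ of a point of color $\chi(y)$.
\end{lemma}

\begin{proof}
Fix a color class $U_0$, and let $U_i=U_{i-1}+\{-r,\dots,r\}e_i$. Then $U_D$ is the $r$-neighborhood of $U_0$. Suppose that $y\in U_0$ fails in direction $i$, say $y+se_i\notin U_D$ with $0<s\le Tr$. Let $s_0<s$ be largest with $y+s_0e_i\in U_{i-1}$. Then $s_0\ge0$ and $s>s_0+r$, and the points $y+s'e_i$ with $s_0<s'\le s_0+r$ lie in $U_i\setminus U_{i-1}$.

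There are $(2Tr+1)|U_i\setminus U_{i-1}|$ pairs $(y,s')$ with $y\in X$, $|s'|\le Tr$ and $y+s'e_i\in U_i\setminus U_{i-1}$. Each failing $y$ occurs in at least $r$ of them. Hence at most $3T|U_i\setminus U_{i-1}|$ points of $U_0$ fail in direction $i$. Summing over $i$ gives at most $3T|U_D|$ failing pairs $(y,i)$ with $y\in U_0$. Finally, the sets $U_D$ of the different colors have total size at most $H|X|$.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $L$ be a positive integer, and suppose that $|X|\le M_h$ and $D=72\cdot12^hL$. Let $a$ be a positive multiple of $2^{h+1}$. For every order, a uniformly random pair $(y,i)$ satisfies, with probability at least $5/6$,
\begin{equation}\label{eq:tube}
\mu(y,2a)\le\mu(y+se_i,a)\qquad\text{for all }|s|\le La .
\end{equation}
\end{lemma}

\begin{proof}
Write $a=2^{h+1}r$. Apply Lemma~\ref{lem:color} to $g(y)=\mu(y,3a/2)$, and then Lemma~\ref{lem:line} with $T=2^{h+1}L$ and $H=2\cdot6^h$. The failure probability is at most $3TH/D=1/6$.

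Suppose that $(y,i)$ does not fail, and let $y'=y+se_i$ with $|s|\le La=Tr$. Some $y''\in B(y',r)$ has $\chi(y'')=\chi(y)$. By Lemma~\ref{lem:color} there are $y_1\in B(y,a/2)$ and $y_2\in B(y'',a/2-r)\subseteq B(y',a/2)$ with $g(y_1)\le\chi(y)=\chi(y'')\le g(y_2)$. Therefore $\mu(y,2a)\le g(y_1)\le g(y_2)\le\mu(y',a)$.
\end{proof}

\subsection{Lower Bound Construction}

\begin{theorem}\label{thm:hard}
For every sufficiently large integer $L$ there is an $(L/60,\,2\cdot4^L)$-hard complete graph with $\log n\le L^2\cdot2^{O(\log^*L)}$, whose costs are integers between $1$ and $5^L$.
\end{theorem}

\begin{proof}
Let $h$ be least with $M_h\ge2^{L^3}$, so that $h\le\log^*L+O(1)$. Put $D=72\cdot12^hL$ and $N=2^{h+1}L\,4^L$. For large $L$ we have $N\le5^L$ and $\log|X|=O(12^hL^2)\le L^3$, so Lemma~\ref{lem:tube} applies.

\smallskip
\noindent{\bf Graph Construction.} Join any two points $x,y\in X$ by an edge of cost $d_X(x,y)+1$, and join each point to a new root by an edge of cost $N$. Every shortest path is a single edge, so every greedy tree costs $\sum_{v\in S}\delta(v)$. Distances below are taken in $X$.

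\smallskip
\noindent{\bf The terminals.} Fix an order, and choose $y_0$ and $i$ uniformly at random. Put $\rho_j=N/4^j$ and $a_j=\rho_j/L$. For $1\le j\le L$, the {\em anchors} of level $j$ are the $4^j$ points $y_0+s\rho_je_i$ with $0\le s<4^j$. Each anchor $y$ of level $j$ contributes to $S$ the first point of $B(y,2a_j)$, which we call a terminal of level $j$. Thus $|S|\le2\cdot4^L$.

The anchors of level $L$ include all other anchors. Connect them along the line, attach each terminal to its anchor, and add one edge to the root. This shows that
\[
\OPT(S)\le (N+4^L)+\sum_{j=1}^L4^j(2a_j+1)+N\le5N .
\]

Call an anchor of level $j$ {\em good} if it satisfies~\eqref{eq:tube} with $a=a_j$. The number $g_j$ of such anchors has expectation at least $\frac56\cdot4^j$.

\begin{claim}
At least $g_j-4^j/3$ terminals have $\delta(v)\ge\rho_j/4$.
\end{claim}

\begin{proof}
The terminals of level $j$ are at mutual distance at least $\rho_j-4a_j\ge3\rho_j/4$. There are fewer than $4^j/3$ terminals of smaller levels, and each is within distance $\rho_j/4$ of at most one terminal of level $j$. Discard the terminals of level $j$ that are affected in this way.

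Let $v$ be a remaining terminal with a good anchor $y$. A terminal $w\ne v$ with $d(v,w)<\rho_j/4$ must have level greater than $j$, so it is within $a_j$ of its anchor $y'$. Then $d(y,y')\le3a_j+\rho_j/4\le La_j$. By~\eqref{eq:tube}, $w$ comes after $v$.
\end{proof}

Since $\rho_j/4-\rho_{j+1}/4=3\rho_j/16$, the claim gives
\[
\sum_{v\in S}\delta(v)\ge\frac3{16}\sum_{j=1}^L\rho_j\left(g_j-\frac{4^j}3\right).
\]
The right-hand side has expectation at least $3NL/32$. So some choice of $(y_0,i)$ gives a ratio of at least $3L/160\ge L/60$.
\end{proof}

\section{Lower Bound for All Universal Protocols}\label{sec:all}

The next lemma turns any hard graph into a lower bound for all GWSPs, with a polynomial increase in size.

\begin{lemma}\label{lem:reduce}
Let $G$ be a $(\gamma,k)$-hard graph with $n$ vertices and positive integer costs of total $C$. Let $\Delta\ge\gamma$ be an integer upper bound on the distances to the root. Then there is a graph $G^+$, of size polynomial in $n$, $\Delta$ and $\log C$, on which every GWSP has an NE of cost at least $\gamma/2$ times the optimum, for some set of at most $\max\{k,20\Delta^2\}$ players. If $G$ is planar, so is $G^+$.
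\end{lemma}

\begin{proof}
Join $t$ to a new root $t^+$ by an edge of cost $1$, and also by a path of two edges of cost $\Delta^2$ each. Let $C^+$ be the new total cost, and put $K=20\Delta^2$ and $A=3nC^+$. To every vertex $v\neq t$ of $G$ attach $nK\lceil8K^4\ln A\rceil$ leaves by edges of cost zero. We call them the {\em copies} of $v$. This defines $G^+$. Fix a GWSP on it.

\smallskip
\noindent{\bf Shapley-like players.} Suppose that some vertex $v$ has $K$ copies in one class with weights within a factor $\alpha_K$. Activate them, and let them all use the same shortest path from $v$ to $t$, followed by the expensive path to $t^+$. By (W2), each pays at most $6(\Delta+2\Delta^2)/K<1$. Any other path contains an edge of cost at least $1$ that nobody else uses. So this is an NE. It costs at least $2\Delta^2$, while the optimum is at most $\Delta+1$.

\smallskip
\noindent{\bf Ordered-like players.} Suppose that there is no such vertex. Say that two copies {\em conflict} if they are in the same class and their weights are within a factor $A$. Since $\ln\alpha_K\ge1/(4K^4)$, any copy conflicts with fewer than $K\lceil8K^4\ln A\rceil$ copies of any given vertex. We can therefore pick one copy of each vertex, one vertex at a time, without conflicts. Order the picked copies by class, and within a class by decreasing weight. This defines an order of the vertices of $G$. Let $S$ be a set witnessing hardness for this order, and activate the picked copies of $S$.

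By (W1), every user of an edge except the first pays at most a $1/A$ fraction of its cost. Let $\mathrm{new}(P)$ be the cost of those edges of a player's path $P$ that no earlier player uses. Her payment differs from $\mathrm{new}(P)$ by at most $nC^+/A=1/3$. As the costs are integers, in any NE each player minimizes $\mathrm{new}(P)$.

Thus the first player takes a shortest path to $t$ and the cheap edge to $t^+$. Each later player adds a shortest path to the union of the earlier paths. So the NE contains a greedy tree for $S$, and it costs at least $\gamma\,\OPT(S)$. The optimum in $G^+$ is $\OPT(S)+1\le2\,\OPT(S)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every sufficiently large $k$ there is a graph with $\log n\le\log^2k\cdot2^{O(\log^*k)}$ on which every GWSP has PoA $\Omega(\log k)$, already for sets of at most $k$ players.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reduce} to the graph of Theorem~\ref{thm:hard}, with $L=\lfloor(\log k)/5\rfloor$ and $\Delta=5^L$. For large $k$ we have $20\Delta^2\le32^L\le k$.
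\end{proof}

\section{Planar Graphs}\label{sec:planar}

In this section distances are Euclidean unless stated otherwise. Let $M\ge100$ be an integer, $\beta=2\pi/M$, $L=M^2$, and $\sigma\in\{1,M\}$. We use $\sigma=1$ for general graphs and $\sigma=M$ for planar graphs.

\subsection{The curve}

To {\em refine} a directed segment, replace it by a polygonal line with the same endpoints and five {\em sides} of equal length, whose directions relative to the segment are $0,\beta,0,-\beta,0$. Then cut each side into $\sigma$ equal segments, the {\em children}. Let $K_0$ be a segment of length $W$ starting at the origin, and obtain $K_{j+1}$ by refining all segments of $K_j$. The segments of $K_j$ have a common length $\rho_j$, and
\[
\sigma\rho_{j+1}=\rho_j/(3+2\cos\beta)\in[\rho_j/5,\rho_j/4].
\]
Choose $W$ so that $\rho_L=100$. Then $W\le100(5\sigma)^L$.

We record three facts. Each refinement multiplies the length by $\kappa=5/(3+2\cos\beta)\le(1-\beta^2/5)^{-1}$, so $K_L$ has length $O(W)$. All descendants of a segment of $K_j$ lie within $\beta\rho_j/3\le\rho_j/40$ of it. Consecutive segments of $K_j$ differ in direction by at most $\beta$, because first and last children are parallel to their parent.

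\begin{lemma}\label{lem:sep}
Let $1\le s\le\sigma$. Two segments of $K_j$ with at least $s$ segments between them are at distance at least $s\rho_j/2$.
\end{lemma}

\begin{proof}
We use induction on $j$; the case $j=0$ is vacuous. If the parents are equal or consecutive, all their children have directions within $2\beta$ of the direction of one parent. Projecting on that direction gives distance at least $s\rho_j\cos2\beta$. Otherwise, the distance is at least $\rho_{j-1}/2-\rho_{j-1}/20\ge\sigma\rho_j$ by induction.
\end{proof}

\begin{lemma}\label{lem:straight}
Let $\sigma=M$, and let $I$ be a straight segment of length at most $\lambda$. Let $n_j$ be the number of segments of $K_j$ within distance $\rho_j$ of $I$. Then $\sum_{j:\rho_j\le24\lambda}n_j\rho_j=O(\lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sep}, the midpoints of every second segment of $K_j$ are $\rho_j/2$ apart. Comparing areas gives $n_j=O(1+\lambda/\rho_j)$, so the first term of the sum is $O(\lambda)$.

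A segment counted by $n_{j+1}$ has a parent counted by $n_j$. The first and fifth sides of that parent lie on the parent itself, while the third lies at height $M\rho_{j+1}\sin\beta>6\rho_{j+1}$. If $I$ came within $\rho_{j+1}$ of all three sides, its point near the third would lie between its points near the other two. It would then have height at most $\rho_{j+1}$, which is impossible. So $I$ misses an entire side, and $n_{j+1}\rho_{j+1}\le\frac45\kappa\,n_j\rho_j\le0.9\,n_j\rho_j$.
\end{proof}

\subsection{Lower Bound}

Let $N=\lceil6W\rceil$ and $V=\Z^2\cap[-N,N]^2$, with the root at a corner. Fix an order of $V$. Rotate the curves about the origin by a uniform angle, and translate them by an independent uniform vector in $[-3W,3W]^2$. Let $S$ consist of the midpoints of the segments of $K_L$, rounded to the nearest points of $V$. These points are distinct, and they are at distance at least $W$ from the root. They can be connected to the root by a tree of length $O(W)$ with $O(W)$ edges.

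Let $e$ be a segment of $K_j$ with $M\le j<L$, and write $\rho(e)=\rho_j$. Among the terminals descending from the second, third and fourth sides of $e$, let $v_e$ be the first. Call $e$ {\em successful} if $v_e$ descends from the third side.

\begin{lemma}\label{lem:success}
If $e$ is successful, then the root and all terminals earlier than $v_e$ are at distance at least $\rho(e)/12$ from $v_e$. Moreover, for some placement of the curves,
\[
\sum_{e\text{ successful}}\rho(e)\ge MW/18 .
\]
\end{lemma}

\begin{proof}
An earlier terminal descends from a segment of $K_{j+1}$ outside the three sides. By Lemma~\ref{lem:sep}, and allowing for rounding, its distance from $v_e$ is at least
\[
\sigma\rho_{j+1}/2-\rho_{j+1}/20-2\ge0.09\rho_j-2\ge\rho_j/12 .
\]

The three sides are consecutive sides of a regular $M$-gon. Since $j\ge M$, its center $o$ is within $2W$ of the origin before the curves are moved. For every rotation angle, the image of $o$ falls in $[-W,W]^2$ with probability $1/9$, and is then uniform in this square. So, conditioned on any image in the square, the angle is still uniform.

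Keep the image of $o$ fixed and add the $M$ multiples of $\beta$ to the angle. This moves the three sides, together with their descendants, around one fixed $M$-gon. One side of this $M$-gon carries the first of all the rounded midpoints, and $e$ is successful when its third side is in that position. Hence $e$ is successful with probability at least $1/(9M)$. Each $K_j$ has length at least $W$, so the expected sum is at least $(L-M)W/(9M)\ge MW/18$.
\end{proof}

\begin{theorem}\label{thm:planar}
For every sufficiently large $n$ there is a graph with at most $n$ vertices on which every GWSP has PoA $\Omega(\sqrt{\log n})$. There is also a planar graph with at most $n$ vertices on which every GWSP has PoA $\Omega(\sqrt{\log n/\log\log n})$.
\end{theorem}

\begin{proof}
We give two $(\Omega(M),|V|)$-hard graphs on $V$, with integer costs polynomial in $W$. In both cases we use the placement from Lemma~\ref{lem:success}. The theorem then follows from Lemma~\ref{lem:reduce}, because $\log W=O(M^2)$ for $\sigma=1$ and $\log W=O(M^2\log M)$ for $\sigma=M$.

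\smallskip
\noindent{\bf General graphs.} Let $\sigma=1$, and join all pairs $x,y\in V$ at cost $\|x-y\|_1+1$. Shortest paths are single edges, so a greedy tree costs $\sum_v\delta(v)$. A terminal $v$ equals $v_e$ for at most one $e$ in each $K_j$. Hence the successful $e$ with $v_e=v$ have total length at most $\frac43\cdot12\,\delta(v)$. So the greedy tree costs $\Omega(MW)$, while $\OPT(S)=O(W)$.

\smallskip
\noindent{\bf Planar graphs.} Let $\sigma=M$ and take the square grid on $V$. With $Z=10N^2$, give the vertical edges cost $Z$ and the horizontal edges in row $y$ cost $Z+N+y$. A shortest path is then monotone, and makes all its horizontal steps in its lowest row. So it consists of at most two straight segments. Also $\OPT(S)=O(ZW)$.

A greedy tree is a union of edge-disjoint shortest paths $P_u$, where $P_u$ starts at the terminal $u$. Let $e$ be successful and $\rho=\rho(e)$. We claim that some $P_u$ has length at least $\rho/24$ and passes within $\rho/24$ of $v_e$. If $P_{v_e}$ has length at least $\rho/24$, it is such a path. Otherwise it ends within $\rho/24$ of $v_e$, on the path $P_u$ of an earlier terminal $u$. Since $u$ is at distance at least $\rho/12$ from $v_e$, this $P_u$ is such a path.

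Charge $\rho$ to $P_u$. The segment $e$ is within distance $\rho$ of one of the straight pieces of $P_u$. By Lemma~\ref{lem:straight}, the total charge on each path is at most a constant times its length. So the tree has length $\Omega(MW)$ and cost $\Omega(ZMW)$.
\end{proof}

\section{Upper Bound for General Graphs}\label{sec:upper}

Let $X$ be the shortest-path metric of a graph with $n$ vertices. We merge vertices at distance zero and rank them consecutively, so that only the first active one can pay anything. We scale all remaining distances to be at least $4$. Put $\nu=\lceil\log n\rceil$, and assume that $\nu$ exceeds a large constant; otherwise any order has constant PoA. Set
\[
q=\lceil\nu^{1/30}\rceil,\quad m=q\lceil\log\nu\rceil,\quad D=qm,\quad
\beta=\frac1{qD^2},\quad s=\frac1{40q^2},\quad\Lambda=\sqrt{\nu+1}.
\]
Note that $\beta s\ge\nu^{-1/2}$.

\smallskip
\noindent{\bf Proof Overview:} Each of $O(\nu)$ distance scales contributes $O(\OPT)$ to the cost of an NE. We construct an order for which the average contribution is only $O(\OPT/q)$. The scales are grouped into blocks of $m$. Within a block, the order locally compares Euclidean distances to a few centers. Consider a player who precedes her neighbors along a tour of the optimal tree. At her position, the tour either bends or is almost tangent to a sphere around one of the centers. We show that both events are rare.

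\subsection{Description of the order}

\begin{lemma}\label{lem:embed}
There is a $\Lambda$-Lipschitz map $x\mapsto z_x$ from $X$ to a Euclidean space with the following property. If $d(x,y)>\rho$ and $|B(x,\rho/2)|\le2^q|B(x,\rho/4)|$, then $\|z_x-z_y\|\ge\rho/(20q)$.
\end{lemma}

\begin{proof}
For $1\le i\le\nu+1$, let $A_i$ contain each point independently with probability $2^{-i}$. Let $z_x=(d(x,A_i))_i$, with the $L_2$ norm in each coordinate and with $d(x,\emptyset)=\operatorname{diam}X$. This map is $\Lambda$-Lipschitz.

Let $\eta=\rho/(4q)$. The growth condition gives some $r\in[\rho/4,\rho/2-\eta]$ with $|B(x,r+\eta)|\le2|B(x,r)|$. Choose $i$ with $2|B(x,r)|\le2^i<4|B(x,r)|$. Then $A_i$ hits $B(x,r)$ with probability at least $1-e^{-1/4}\ge1/5$, and misses $B(x,r+\eta)$ with probability at least $1/4$. Each of these events is independent of whether $A_i$ hits the disjoint ball $B(y,r+\eta/2)$. Hence $|d(x,A_i)-d(y,A_i)|\ge\eta/2$ with probability at least $1/5$. So $\|z_x-z_y\|\ge\eta/(2\sqrt5)\ge\rho/(20q)$.
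\end{proof}

Let $\lambda_b=2^{mb}$. The {\em blocks} are the indices $b=0,1,\dots,b^*$, where $\lambda_{b^*}\ge\operatorname{diam}X$. Given real {\em shifts} $\omega_{b,o}$ for $o\in X$, define
\[
\psi_b(x)=\min_{o\in X}\bigl(\|z_x-z_o\|+\lambda_b\omega_{b,o}\bigr).
\]
Fix a minimizer and call it the {\em $b$-center} of $x$. Let $\cC_b(x)$ be the set of all $o$ for which the expression is at most $\psi_b(x)+2\lambda_b$. By the triangle inequality,
\begin{equation}\label{eq:cand}
\text{if }\|z_y-z_x\|\le\lambda_b\text{, then the $b$-center of $y$ lies in }\cC_b(x).
\end{equation}
Call $x$ {\em $b$-regular} if $|\cC_b(x)|\le64D$ and $\|z_x-z_o\|\le4D\lambda_b$ for all $o\in\cC_b(x)$.

\begin{lemma}\label{lem:shift}
There are shifts with $|\omega_{b,o}|\le4\nu$ such that every $x$ is $b$-regular for all but at most $7\nu/D$ of any $\nu$ consecutive blocks.
\end{lemma}

\begin{proof}
Let $\omega_{b,o}=\ln E_{b,o}$, where the $E_{b,o}$ are independent exponential variables of mean one. Fix $x$, and let $N_b$ be the number of points $o$ with $\|z_x-z_o\|\le\lambda_b$. At most $\nu/D$ blocks have $N_{b+1}>e^DN_b$. We show that, in any other block, $x$ is irregular with probability at most $2^{-D}$.

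Put $\kappa_o=\exp(-\|z_x-z_o\|/\lambda_b)$ and $Z=\sum_o\kappa_o\ge N_b/e$. The expression defining $\psi_b(x)$ equals $\lambda_b\ln(E_{b,o}/\kappa_o)$. The minimum of the ratios $E_{b,o}/\kappa_o$ is exponential with rate $Z$, so it exceeds $D/Z$ with probability $e^{-D}$. If it does not, then $\cC_b(x)$ is contained in
\[
\cC'=\{o:E_{b,o}\le8D\kappa_o/Z\}.
\]
Each $o$ belongs to $\cC'$ independently, with probability at most $8D\kappa_o/Z$. Hence $|\cC'|\ge64D$ has probability at most $(8D)^{64D}/(64D)!\le e^{-D}$. For the points with $\|z_x-z_o\|>4D\lambda_b$, we separate those within $\lambda_{b+1}$ from the rest, and find that their values $\kappa_o$ sum to at most
\[
e^DN_b\,e^{-4D}+ne^{-2^m}\le2e^{1-3D}Z .
\]
So $\cC'$ contains such a point with probability at most $16De^{1-3D}\le e^{-D}$. The total failure probability is at most $3e^{-D}\le2^{-D}$.

Now split the blocks into groups of $\nu$ consecutive ones. The blocks are independent, so $x$ suffers $3\nu/D$ or more such failures in a given group with probability at most $2^\nu2^{-3\nu}$. Also, $|\omega_{b,o}|>4\nu$ has probability at most $2e^{-4\nu}$. By a union bound over all points, each group has a choice of shifts that avoids all these events. Any $\nu$ consecutive blocks meet at most two groups.
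\end{proof}

Fix such shifts. The protocol $\Xi_{sphere}$ orders the vertices by increasing value of
\[
f(x)=\sum_{b=0}^{b^*}\nu^{-2b}\psi_b(x),
\]
breaking ties arbitrarily.

A {\em scale} is a power of two. A scale $\rho$ is {\em inner for} $b\ge1$ if $\nu^5\lambda_{b-1}\le\rho\le\lambda_b/\nu^5$. At such a scale the order is governed by $\psi_b$:
\begin{equation}\label{eq:dom}
\text{if }d(v,w)\le\rho\text{ and $w$ comes after $v$, then }\psi_b(w)\ge\psi_b(v)-\rho/\nu .
\end{equation}
To see this, expand $\nu^{2b}(f(w)-f(v))\ge0$. Every $\psi_{b'}$ is $\Lambda$-Lipschitz and satisfies $|\psi_{b'}|\le4\nu\lambda_{b'}$. So the terms with $b'>b$ contribute at most $2\Lambda\rho/\nu^2$, and those with $b'<b$ contribute at most $16\nu^3\lambda_{b-1}\le16\rho/\nu^2$.

\subsection{Bends of the optimal tour}

Fix $S$ and put $\ell=2\,\OPT(S)$. A traversal of the optimal tree assigns to each terminal a {\em position} $\theta(v)\in[0,\ell]$ such that $d(v,w)\le|\theta(v)-\theta(w)|$. Define a curve $z$ on the real line by $z(\theta(v))=z_v$, interpolating linearly between consecutive positions and extending by constants at both ends. It is $\Lambda$-Lipschitz.

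Let $R_b=2^{\lceil\log\nu\rceil}\lambda_b$, so that $\nu\lambda_b\le R_b\le2\nu\lambda_b$. The intervals $[iR_b,(i+1)R_b)$ with $i\in\Z$ are the {\em $b$-intervals}. Let $u_b(\theta)$ be the average of the derivative $z'$ over the $b$-interval containing $\theta$. For a $b$-interval $I$ with $b\ge1$, write $u$ for the value of $u_b$ on $I$, and put $U=\max\{\|u\|,s\}$. A point of $I$ is {\em $b$-bent} if it lies in a subinterval of $I$ on which the average of $\|u_{b-1}-u\|$ exceeds $\beta U$.

\begin{lemma}\label{lem:bent}
The measures of the sets of $b$-bent points sum, over all $b$, to $O(\nu\ell/(qm))$.
\end{lemma}

\begin{proof}
Let $p=21/20$. Fix a $b$-interval $I$ and let $g=\|u_{b-1}-u\|$. The Hessian of $\|x\|^p$ is at least $p(p-1)\|x\|^{p-2}$ times the identity. Expand $\|u_{b-1}\|^p$ around $u$. The linear term integrates to zero over $I$, so
\[
\Delta_I:=\int_I\bigl(\|u_{b-1}\|^p-\|u\|^p\bigr)\ge\frac{p(p-1)}2\int_Ig^2(U+g)^{p-2}.
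\]
The function $g(U+g)^{p-2}$ is increasing in $g$, and is at least $\beta U^{p-1}/4$ when $g\ge\beta U/2$. By the Hardy--Littlewood maximal inequality, the bent points of $I$ have measure at most
\[
\frac4{\beta U}\int_{I\cap\{g>\beta U/2\}}g=O\left(\frac{\Delta_I}{\beta^2U^p}\right)=O\left(\frac{\Delta_I}{\beta^2s^p}\right).
\]
The sum of $\Delta_I$ over all $b$ and $I$ telescopes, and is at most $\int\|u_0\|^p\le\int\|z'\|^p\le\Lambda^p\ell$. Finally,
\[
\frac{qm\Lambda^p}{\beta^2s^p}=O\bigl(\nu^{0.525}q^{14.1}\log^5\nu\bigr)=O\bigl(\nu^{0.995}\log^5\nu\bigr)=O(\nu).\qedhere
\]
\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:upper}
On every graph with $n$ vertices, the ordered protocol $\Xi_{sphere}$ has PoA $O(\log^{29/30}n)$.
\end{theorem}

\begin{proof}
The first terminal pays at most $\OPT(S)$. For the others we ignore the root in the definition of $\delta(v)$, which can only increase it. For a scale $\rho$, let $S_\rho=\{v:\rho<\delta(v)\le2\rho\}$, and give each $v\in S_\rho$ the {\em weight} $\rho$. It suffices to show that the total weight is $O(\nu\ell/q)$.

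Any two terminals of $S_\rho$ are more than $\rho$ apart, and so are their positions. Only scales $2\le\rho<\ell$ occur, and each has weight at most $2\ell$. The scales below $\ell/n$ have total weight at most $\ell$. This leaves at most $\nu+1$ scales.

\smallskip
\noindent{\bf Exceptional terminals.} We discard five kinds of terminals $v\in S_\rho$, each of total weight $O(\nu\ell/q)$. In (b)--(e), $b$ is the block for which $\rho$ is inner.

\begin{enumerate}[label=(\alph*)]
\item {\em The scale $\rho$ is not inner for any $b$ with $R_b\le\ell$.} There are $O((\nu/m+1)\log\nu)$ scales that are not inner at all, and $O(m)$ that are inner for a block with $R_b>\ell$. Both numbers are $O(\nu/q)$.

\item {\em No other terminal of $S_\rho$ has position within $q\rho$ of $\theta(v)$.} The weight at scale $\rho$ is at most $\ell/q+\rho$.

\item {\em The position $\theta(v)$ is within $q\rho$ of a multiple of $R_b$.} The weight at scale $\rho$ is $O(q\rho\ell/R_b)=O(\ell/q)$.

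\item {\em One of $[\theta(v)+\rho/2,\theta(v)+\rho]$ and $[\theta(v)-\rho,\theta(v)-\rho/2]$ contains no position of a terminal.} Charge $v$ to the gap between consecutive positions that contains this interval. This gap has an endpoint within $\rho/2$ of $\theta(v)$, so it is charged at most twice per scale. A bounded gap is charged only at scales below twice its length. Including the two unbounded gaps, the total is $O(\ell)$.

\item For real $\theta$, let $x(\theta)$ be a terminal whose position is nearest to $\theta$. Call $\theta$ {\em bad for $\rho$} if $\theta$ is $b$-bent, or $x(\theta)$ is not $b$-regular, or $|B(x(\theta),\rho)|>2^q|B(x(\theta),\rho/8)|$. We discard $v$ if {\em every $\theta$ within $\rho/16$ of $\theta(v)$ is bad for $\rho$.}

For fixed $\rho$ these neighborhoods are disjoint and lie in $[-\ell,2\ell]$. So the discarded weight is at most $8$ times the sum, over $\rho$, of the measure of the bad points in $[-\ell,2\ell]$. Bent points contribute $O(\nu\ell/q)$ by Lemma~\ref{lem:bent}, since a block has at most $m$ inner scales. For fixed $\theta$, the second condition holds for at most $7m\nu/D=7\nu/q$ scales by Lemma~\ref{lem:shift}. The third holds for at most $3\nu/q$ scales, since balls have at most $2^\nu$ points.
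\end{enumerate}

\noindent{\bf The remaining terminals.} Fix a scale $\rho$ that is inner for $b$, and a $b$-interval $I$ with its values $u$ and $U$. Write $\lambda=\lambda_b$. For every remaining $v\in S_\rho$ with $\theta(v)\in I$, choose a point $\theta_v$ within $\rho/16$ of $\theta(v)$ that is not bad, and let $x_v=x(\theta_v)$. Then $\theta_v\in I$ by (c). Also $d(v,x_v)\le\rho/8$, so $\|z_v-z_{x_v}\|\le\Lambda\rho\le\beta\lambda$.

\begin{claim}\label{cl:linear}
If $|\tau|\ge\rho/2$ and $\theta(v)+\tau\in I$, then
\begin{equation}\label{eq:linear}
\|z(\theta(v)+\tau)-z_v-\tau u\|\le2\beta U|\tau| .
\end{equation}
Moreover, $U=\|u\|$.
\end{claim}

\begin{proof}
The difference $z(\theta(v)+\tau)-z_v$ is within $4\Lambda R_{b-1}\le\rho/\nu^3$ of the integral of $u_{b-1}$ between the two positions. The smallest interval containing these positions and $\theta_v$ has length at most $9|\tau|/8$. As $\theta_v$ is not bent, the integral of $\|u_{b-1}-u\|$ over this interval is at most $9\beta U|\tau|/8$. Since $\beta U\ge\nu^{-1/2}$, this proves~\eqref{eq:linear}.

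By (b) and (c), some $v'\in S_\rho$ has position $\theta(v)+\tau\in I$ with $\rho<|\tau|\le q\rho$. We have
\[
|B(v,\rho/2)|\le|B(x_v,\rho)|\le2^q|B(x_v,\rho/8)|\le2^q|B(v,\rho/4)|.
\]
So Lemma~\ref{lem:embed} gives $\|z_{v'}-z_v\|\ge\rho/(20q)\ge2s|\tau|$. By~\eqref{eq:linear}, $\|u\|+2\beta U\ge2s$. This rules out $\|u\|<s$.
\end{proof}

\begin{claim}\label{cl:tangent}
If $o$ is the $b$-center of $v$, then $|\langle z_v-z_o,u\rangle|\le16\beta D\lambda U$.
\end{claim}

\begin{proof}
Let $r=\|z_v-z_o\|$. By~\eqref{eq:cand} and the regularity of $x_v$, we have $r\le5D\lambda$. By (c) and (d), for either sign of $\tau$ there is a terminal $w$ at a position $\theta(v)+\tau\in I$ with $\rho/2\le|\tau|\le\rho$. Since $d(v,w)\le\rho<\delta(v)$, the terminal $w$ comes after $v$. By~\eqref{eq:dom},
\[
\|z_w-z_o\|+\lambda\omega_{b,o}\ge\psi_b(w)\ge r+\lambda\omega_{b,o}-\rho/\nu .
\]
Together with~\eqref{eq:linear}, this gives $\|z_v-z_o+\tau u\|\ge r-3\beta U|\tau|$. Hence $\|z_v-z_o+\tau u\|^2\ge r^2-6\beta U|\tau|r$, that is,
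\[
2\tau\langle z_v-z_o,u\rangle\ge-6\beta U|\tau|r-\tau^2U^2 .
\]
Using both signs of $\tau$, we get $|\langle z_v-z_o,u\rangle|\le3\beta Ur+\rho U^2/2$. The claim follows because $\rho U\le\rho\Lambda\le\beta\lambda$.
\end{proof}

Suppose that two remaining terminals $v,v'\in S_\rho$ in $I$ have the same $b$-center, and that their positions differ by $\tau$. Claims~\ref{cl:linear} and~\ref{cl:tangent} give
\[
|\tau|U^2/2\le|\langle z_{v'}-z_v,u\rangle|\le32\beta D\lambda U .
\]
Positions in $S_\rho$ are more than $\rho$ apart, and $\rho\le\beta\lambda/U$. So the remaining terminals in $I$ that share one center have weight at most $65\beta D\lambda/U$.

Since $R_bU/\lambda\ge\nu s\ge1$, we can cut $I$ into $O(R_bU/\lambda)$ pieces of length at most $\lambda/(4U)$. If $v$ and $v'$ are remaining terminals in one piece, then~\eqref{eq:linear} gives $\|z_{v'}-z_{x_v}\|\le\lambda/2+\beta\lambda\le\lambda$. By~\eqref{eq:cand} and the regularity of $x_v$, each piece involves at most $64D$ centers. The remaining weight in $I$ is therefore
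\[
O(R_bU/\lambda)\cdot64D\cdot65\beta D\lambda/U=O(\beta D^2R_b)=O(R_b/q).
\]
By (a), at most $2\ell/R_b$ of the $b$-intervals meet $[0,\ell]$. So each scale has remaining weight $O(\ell/q)$. The total weight is $O(\nu\ell/q)=O(\nu^{29/30}\,\OPT(S))$.
\end{proof}

Comparing this with Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Fix a sufficiently small constant $c>0$. Let $n(k)$ be the least number of vertices of a graph on which every GWSP has PoA at least $c\log k$ for sets of at most $k$ players. Then
\[
\Omega\bigl(\log^{30/29}k\bigr)\le\log n(k)\le\log^2k\cdot2^{O(\log^*k)} .
\]
\end{corollary}

\end{document}
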